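\documentclass[12pt,letterpaper]{article}
\usepackage{palatino,amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\title{Off the geodesic network: the exponent $2/3$\\ for roads in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

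\begin{document}
\maketitle

\begin{abstract}
A path of finite length in the directed landscape can avoid the geodesic network on a set of times of Hausdorff dimension $2/3$, and no more. This closes the gap between the bounds $1/3$ and $57/61$ of Agarwal, Sarkar and Vir\'ag. We also prove an exact integral test: for a gauge $\phi$, the non-geodesic times of every finite-length path have zero $\phi$-Hausdorff measure if and only if $\int_0^1\phi(r)^2r^{-7/3}\,dr<\infty$. The proof rests on matching bounds for the probability of a cheap detour, a density argument, and a Cantor construction made of nested detours.
\end{abstract}

\tableofcontents

\section{Introduction}

A path of finite length in the directed landscape can stay off the geodesic network on a set of times of dimension $2/3$. It cannot do so on a set of larger dimension.

Following Agarwal, Sarkar and Vir\'ag \cite{ASV}, we use the word {\bf road} for a path of finite length. Write $\cG$ for the set of points that are interior to some geodesic, and
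\[
E_\pi=\{t:(\pi(t),t)\notin\cG\}
\]
for the non-geodesic times of a road $\pi$. It is proved in \cite{ASV} that $\dim_HE_\pi\le57/61$ for all roads, and that $\dim_HE_\pi\ge1/3$ for some road. We find the optimal exponent.

\begin{theorem}\label{t:main}
Almost surely, $\dim_HE_\pi\le2/3$ for every road $\pi$, and equality holds for some road.
\end{theorem}

The threshold can be located more finely. A {\bf gauge} is a continuous nondecreasing function $\phi:[0,\infty)\to[0,\infty)$, vanishing only at $0$, with $\phi(0)=0$ and $\phi(r)/r$ nonincreasing. Let $\cH^\phi$ be the associated Hausdorff measure, and put
\[
\cI(\phi)=\int_0^1\frac{\phi(r)^2}{r^{7/3}}\,dr .
\]

\begin{theorem}[Integral test]\label{t:test}
Let $\phi$ be a gauge.
\begin{enumerate}[label=(\alph*)]
\item If $\cI(\phi)<\infty$, then almost surely $\cH^\phi(E_\pi)=0$ for every road $\pi$.
\item If $\cI(\phi)=\infty$, then almost surely the following holds. For every geodesic $\gamma$ and every $\eps>0$ there is a road $\pi$ with the same endpoints, within $\eps$ of $\gamma$ both uniformly and in length, such that $\cH^\phi(E_\pi)=\infty$.
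\end{enumerate}
\end{theorem}

Theorem \ref{t:main} is the case $\phi(r)=r^\alpha$, $2/3\le\alpha\le1$. For gauges equal to $r^{2/3}\log^{-\beta}(1/r)$ near zero, the transition is at $\beta=1/2$.

Here are the definitions. The directed landscape $\cL$ of \cite{DOV} assigns a value $\cL(x,s;y,t)$ to each pair of points with $s<t$. A {\bf path} is a continuous function $\pi:[s,t]\to\R$. Its {\bf length} and {\bf deficit} are
\[
|\pi|=\inf\sum_{i=1}^k\cL(\pi(t_{i-1}),t_{i-1};\pi(t_i),t_i),
\qquad
\Delta(\pi)=\cL(\pi(s),s;\pi(t),t)-|\pi|,
\]
with the infimum taken over all $s=t_0<\dots<t_k=t$. Geodesics are the paths with $\Delta(\pi)=0$, and roads are those with $\Delta(\pi)<\infty$.

The new exponent carries over to intersections with a fixed path; compare \cite[Corollary 1.3]{ASV}.

\begin{corollary}\label{c:fixed}
Let $f$ be a deterministic path that is H\"older of every exponent below $1/3$. Almost surely, $\dim_H\{t:\pi(t)=f(t)\}\le2/3$ for every road $\pi$.
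\end{corollary}

\subsection{Cheap detours and the idea of the proof}

A {\bf detour} from a geodesic $\gamma$ is a path $\pi$ on a subinterval $[a,b]$ of its time interval that meets $\gamma$ at times $a$ and $b$ and at no other time. Its {\bf cost} is $\Delta(\pi)$, and it {\bf spans} every interval contained in $[a,b]$.

\begin{theorem}[Sharp detour estimate]\label{t:detour}
Let $\gamma$ be the geodesic from $(0,0)$ to $(0,1)$, and let $0<\kappa<1/2$. There are $c,C,\ell_0>0$, depending only on $\kappa$, with the following property. Let $I\subset[\kappa,1-\kappa]$ be an interval of length $\ell$, and let $0<\delta\le1$. The probability that some detour from $\gamma$ spans $I$ and costs at most $\delta\ell^{1/3}$ is at most $C\delta$. If $\ell\le\ell_0$, it is at least $c\delta$.
\end{theorem}

This explains the integral. A geodesic has $1/\ell$ pieces of duration $\ell$. Each is spanned by a detour of cost at most $\phi(\ell)$ with probability about $\phi(\ell)\ell^{-1/3}$. The total $\phi$-size of these pieces is therefore about $\phi(\ell)^2\ell^{-4/3}$, and the sum over dyadic $\ell$ is comparable to $\cI(\phi)$.

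For the upper bound, we discard the times around which a road has deficit more than $\phi(r)$ at arbitrarily small scales $r$. They form a set of finite $\cH^\phi$ measure. In a typical space-time box, the remaining non-geodesic times have a very efficient cover. Atypical boxes exist, but by independence a block of consecutive boxes contains only a bounded number of them. So the remaining times can be covered, in every short interval, at half the trivial price. Such a set is null.

For the lower bound, we need a conditional form of Theorem \ref{t:detour}: for most histories up to time $t$, a cheap detour near time $t$ still has probability of order $\delta$. When $\cI(\phi)=\infty$, repeated trials produce cheap detours near almost every time. We take a well-spread family of them, then take much shorter detours from these detours, and continue. The limit is a road that avoids $\cG$ on a Cantor set of infinite $\cH^\phi$ measure.

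\subsection{Related work}

Our starting point is the preprint \cite{ASV}. We use its domination theorem for the environment outside a geodesic, the accompanying large deviation lemma, and its bound on three disjoint geodesics. Lemma \ref{l:anchor} below is the geometric step in the proof of \cite[Proposition 8.2]{ASV}. The exponent $2/3$ already appears in \cite[Proposition 8.1]{ASV}, which compares a road with one fixed geodesic. There the passage to all roads goes through a last passage count, which our density argument replaces. The lower bound $1/3$ in \cite{ASV} comes from forcing a road through a deterministic Cantor set, whereas our Cantor set is chosen by the landscape.

Separating wide detours from slender ones goes back to Ganguly and Hammond \cite{GH}, and Bhatia \cite{BhDyn} sums such estimates over scales in a dynamical setting. In the landscape, \cite[Theorem 1.5]{ASV} gives the upper bound $C\delta\log^{7/3}(1+1/\delta)$. Theorem \ref{t:detour} removes the logarithm away from the endpoints of the geodesic, and this is what makes an exact test possible. As in \cite{Ham} and \cite[Proposition 5.6]{ASV}, we apply the Brownian Gibbs property to a single Gaussian coordinate. A linear lower bound for twin peaks of the KPZ fixed point was proved by Gibbs resampling in \cite{CHHM}.

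Theorem \ref{t:test} has the form of Jarn\'ik's theorem in Diophantine approximation. Our Cantor construction is modeled on the mass transference principle of Beresnevich and Velani \cite{BV}. We give it in full, since the available intervals change each time a detour is taken.

\subsection{Organization of the paper}

Section \ref{s:prelim} states the results that we quote. Section \ref{s:rivals} studies near maxima of the length profile at a fixed time. Section \ref{s:detours} proves Theorem \ref{t:detour} and finds cheap detours near almost every time. Section \ref{s:main} proves the upper bound in Theorem \ref{t:test}, then Corollary \ref{c:fixed}, and finally the lower bound.

\section{Notation and preliminaries}\label{s:prelim}

The letters $c,C$ stand for positive deterministic constants whose values may vary. They may depend on $\kappa$ and $\phi$. We write $\pi_I$ for the restriction of $\pi$ to $I$, and $|I|$ for the length of an interval. Dyadic intervals are closed.

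\subsection{The landscape and its geodesics}

We use the following facts from \cite{DOV}. The landscape is continuous and satisfies the reverse triangle inequality. Its restrictions to time intervals with disjoint interiors are independent. Its law is invariant under translations, under the flip of space and time, and under the scaling that multiplies length, space and time by $q,q^2,q^3$. The joint law of geodesics and deficits is also invariant under shears. Geodesics exist between all time-ordered pairs of points, and are almost surely unique for a fixed pair.

By exchanging segments, unique geodesics with ordered endpoints are ordered. For the same reason, a unique geodesic meets any other geodesic in a closed interval of times, possibly empty. Length is additive under concatenation and upper semicontinuous under uniform convergence. If the intervals $I_j$ have disjoint interiors, the reverse triangle inequality gives
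\begin{equation}\label{e:super}
\sum_j\Delta(\pi_{I_j})\le\Delta(\pi).
\end{equation}
All $\sigma$-fields are completed. Events below that assert the existence of a path are projections of Borel sets, and hence measurable.

\begin{theorem}[{\cite[Corollary 10.7]{DOV}}]\label{t:shape}
There is an almost surely finite $K_0$ such that, for all $u=(x,t;y,t+s)$ with $s>0$,
\[
\Big|\cL(u)+\frac{(x-y)^2}s\Big|\le K_0\,s^{1/3}\log^{4/3}(2+1/s)\log^2(2+\|u\|).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DSV}}]\label{t:DSV}
Let $\gamma$ be the geodesic from $(0,0)$ to $(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For $0\le s<t\le1$ and $u>0$,
\[
\PP(|\gamma(t)|>u)\le Ce^{-cu^3},\qquad
\PP\big(|\gamma_{[s,t]}|\le-u(t-s)^{1/3}\big)\le Ce^{-cu^{3/2}}.
\]
\item Let $X_{t,\ell}$ maximize $x\mapsto\cL(0,0;x,t-\ell)+\cL(x,t;0,1)$. Let $\ell\to0$, with arbitrary $t=t(\ell)\in[\kappa,1-\kappa]$. Then $\ell^{-2/3}(\gamma(t-\ell)-X_{t,\ell},\,\gamma(t)-X_{t,\ell})$ converges in law, and the limit does not depend on the choice of $t(\ell)$.
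\end{enumerate}
\end{theorem}

A geodesic is {\bf rational} if its endpoints have rational coordinates. Almost surely all rational geodesics are unique.

\begin{theorem}[{\cite[Lemma 3.3]{D27}, \cite{BhDual}}]\label{t:rational}
Almost surely, on every compact subinterval of the interior of its time interval, every geodesic agrees with some rational geodesic. In particular, the graphs of the rational geodesics cover $\cG$.
\end{theorem}

\subsection{Brownian comparison}

The process $\cL(0,0;\cdot,1)$ has the law of the top line of the parabolic Airy line ensemble $\cA_1>\cA_2>\cdots$, and $\cA_1(x)+x^2$ is stationary. Brownian motions and bridges have variance parameter $2$.

\begin{theorem}\label{t:Brownian}
\begin{enumerate}[label=(\roman*)]
\item {\rm\cite[Theorem 3.1]{CH}} Given $\cA_2$ and the values of $\cA_1$ outside $(a,b)$, the restriction of $\cA_1$ to $[a,b]$ is a Brownian bridge conditioned to stay above $\cA_2$.
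\item {\rm\cite[Corollary 1.3]{DW}} For $T\ge1$, the law of $\cA_1-\cA_1(0)$ on $[0,T]$ has density at most $e^{CT^3}$ with respect to Brownian motion.
\end{enumerate}
\end{theorem}

\subsection{Disjoint paths}

\begin{theorem}[{\cite[Theorem 1.6]{ASV}}]\label{t:FKG}
Let $\gamma$ be the geodesic between two fixed points. One can couple $\cL$ with a directed landscape $\cL'$ that is independent of $\gamma$, so that each path disjoint from $\gamma$ is at least as long in $\cL'$ as in $\cL$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 5.1]{ASV}}]\label{l:LD}
There are $\eps_0\in(0,1/5]$ and $m_0>0$ with the following property. For $\sigma>0$, $t_i=t_0+i\sigma^3$ and deterministic $x_0,\dots,x_n$, let $Y_i$ be the maximum of $\cL(x,t_{i-1};y,t_i)$ over $|x-x_{i-1}|,|y-x_i|\le\eps_0\sigma^2$. Then
\[
\PP(Y_1+\dots+Y_n\ge-m_0\sigma n)\le Ce^{-cn}.
\]
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.7]{ASV}, with $\eta=1/6$}]\label{t:triple}
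For $x>0$ and $y>1$, with probability at least $1-Cx^{4/3}y^3$ there are no three disjoint geodesics from $[-x,x]\times\{0\}$ to $[-y,y]\times\{1\}$.
\end{theorem}

\subsection{Paths of small deficit}

\begin{lemma}\label{l:chord}
Almost surely, for every $b\ge1$ there are $K_b,h_b>0$ with the following property. Let $\pi$ be a path of duration $h\le h_b$ with endpoints in $[-b,b]^2$ and $\Delta(\pi)\le1$. If $\lambda$ is the affine function with the same endpoints, then
\[
\|\pi-\lambda\|_\infty^2\le h\Delta(\pi)+K_bh^{4/3}\log^{4/3}(1/h).
\]
\end{lemma}

\begin{proof}
Let $p,q$ be the endpoints, and let $v$ be an intermediate point of the graph where $|\pi-\lambda|=d\le1$. We have $\Delta(\pi)\ge\cL(p;q)-\cL(p;v)-\cL(v;q)$. Apply Theorem \ref{t:shape} to each term. If $v$ splits the duration as $h_1+h_2$, the parabolas contribute $d^2h/(h_1h_2)\ge d^2/h$. The errors are at most $K_bh^{1/3}\log^{4/3}(1/h)$. Hence $d^2$ obeys the claimed bound. For small $h$ this excludes $d=1$, so by continuity $|\pi-\lambda|<1$ throughout.
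\end{proof}

\section{Near maxima, given the past}\label{s:rivals}

In this section and the next, $\gamma$ is the geodesic from $(0,0)$ to $(0,1)$ unless stated otherwise, and $0<\kappa<1/2$ is fixed. For $t\in[\kappa,1-\kappa]$, set
\[
f_t(x)=\cL(0,0;x,t),\qquad g_t(x)=\cL(x,t;0,1),\qquad H_t=f_t+g_t.
\]
The functions $f_t,g_t$ are independent rescaled copies of $\cA_1$, and $\gamma(t)$ is the unique maximizer of $H_t$.

Let $\cL_{\le t}$ be the landscape restricted to times in $[0,t]$, and let $\cF_t=\sigma(\cL_{\le t},\gamma(t))$. The path $\gamma_{[0,t]}$ is the unique geodesic between its endpoints, so it is $\cF_t$-measurable. Thus $(\cF_t)$ is a filtration. We will estimate the probability that $H_t$ has a second near maximum, jointly with an arbitrary event in $\cF_t$.

\subsection{Preliminary estimates}

The oscillation of the profiles around the geodesic is measured by
\[
O_{t,w}=w^{-1/2}\sup_{|x-\gamma(t)|\le w}\big(|f_t(x)-f_t(\gamma(t))|+|g_t(x)-g_t(\gamma(t))|\big).
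\]

\begin{lemma}\label{l:osc}
For $t\in[\kappa,1-\kappa]$, $0<w\le1$ and $u>0$, we have $\PP(O_{t,w}>u)\le Ce^{-cu^2}$.
\end{lemma}

\begin{proof}
First let $f,g$ be independent Brownian motions on $[-4,4]$. Let $E$ be the event that $f+g$ is maximized at some $z\in[-1,1]$, and that $|f(x)-f(z)|+|g(x)-g(z)|>u\sqrt w$ for some $|x-z|\le w$. Cover $[-1,1]$ by at most $3/w$ intervals $[y,y+w]$ with $|y|\le1$. For one of them, let $V$ be the sum of the oscillations of $f$ and $g$ on $[y-w,y+2w]$.

If $E$ occurs with $z\in[y,y+w]$, then $V>u\sqrt w$. Moreover, $f+g$ rises by at most $V$ when run for one unit to the right from $y+2w$, and also when run for one unit to the left from $y-w$. Given $V$, these two events are independent and each has probability at most $CV$. The law of $V/\sqrt w$ does not depend on $w$ and has a Gaussian tail. Therefore
\[
\PP(E)\le Cw^{-1}\EE\big[V^2\one(V>u\sqrt w)\big]\le Ce^{-cu^2}.
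\]

Now let $m\in\Z$. By Theorem \ref{t:Brownian}(ii), scaling and stationarity, the increments of $(f_t,g_t)$ on $[m-4,m+4]$ have density at most $C$ with respect to two independent Brownian motions with drifts of size at most $C(1+|m|)$. The density of the latter with respect to driftless motions has second moment at most $e^{C(1+m^2)}$. Cauchy--Schwarz and Theorem \ref{t:DSV}(i) give
\[
\PP\big(|\gamma(t)-m|\le1,\ O_{t,w}>u\big)\le C\min\big(e^{Cm^2-cu^2},\,e^{-c|m|^3}\big).
\]
Bound the minimum by the geometric mean and sum over $m$.
\end{proof}

Fix $t$ and $w$. For $y\in w\Z$, let $\beta_y$ equal $\sqrt w$ on $[y,y+w]$, vanish outside $(y-w,y+2w)$, and interpolate linearly in between. Define
\[
\xi_y=\frac{g_t(y)-g_t(y-w)+g_t(y+w)-g_t(y+2w)}{2\sqrt w},\qquad H^y=H_t-\xi_y\beta_y.
\]

\begin{lemma}\label{l:Gaussian}
On an extension of the probability space, there is a $\sigma$-field $\cK_y$ with the following properties. Both $\cL_{\le t}$ and $H^y$ are $\cK_y$-measurable. Given $\cK_y$, the variable $\xi_y$ is a standard normal conditioned to exceed a $\cK_y$-measurable level.
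\end{lemma}

\begin{proof}
If $B$ is a Brownian bridge on $[y-w,y+2w]$ with any endpoints, then $\xi=\frac12\int\beta_y'\,dB$ is standard normal and $\operatorname{Cov}(\xi,B(x))=\beta_y(x)$. So $\xi$ is independent of $B-\xi\beta_y$.

Adjoin to $g_t$ the second line of its rescaled Airy line ensemble, keeping the pair independent of $\cL_{\le t}$. Let $\cK_y$ be generated by this line, $\cL_{\le t}$ and $g_t-\xi_y\beta_y$. Since $\beta_y\ge0$, the conditioning in Theorem \ref{t:Brownian}(i) becomes a lower bound on $\xi_y$.
\end{proof}

A standard normal $\xi$ conditioned to exceed a fixed level satisfies
\begin{align}
\PP(x\le\xi\le x+\delta)&\le\delta\,\EE[(1+|\xi|)\one(\xi\ge x)], && x\in\R,\ \delta>0,\label{e:up}\\
\PP(x-\delta\le\xi<x)&\ge c_M\,\delta\,\PP(\xi<x), && x\le M,\ 0<\delta\le1,\label{e:down}
\end{align}
where $c_M>0$ depends only on $M$. For \eqref{e:up}, the usual bound on the normal hazard rate shows that the density of $\xi$ at $v$ is at most $(1+v_+)\PP(\xi\ge v)$. For $v\ge x$ this is at most the expectation on the right. For \eqref{e:down}, let $\Phi$ be the normal distribution function. The conditioning can only increase $\PP(\xi\ge x-\delta\mid\xi<x)$, so this probability is at least $1-\Phi(x-\delta)/\Phi(x)$. By log-concavity of $\Phi$, it is at least $1-\Phi(M-\delta)/\Phi(M)\ge c_M\delta$.

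\subsection{Two bounds on near maxima}

\begin{proposition}\label{p:rival}
Let $t\in[\kappa,1-\kappa]$, $0<w\le1/5$, $\delta>0$ and $A\in\cF_t$. Write $Z=\gamma(t)$, and call $z$ a {\bf rival} if $H_t(z)\ge H_t(Z)-\delta\sqrt w$. Then
\begin{equation}\label{e:rival-up}
\PP\big(A\cap\{\text{some rival has }|z-Z|\ge2w\}\big)\le C\delta\,\PP(A)^{1/2}.
\end{equation}
For each $\eta>0$ there is $c_\eta>0$, depending only on $\eta$ and $\kappa$, such that for $\delta\le1$,
\begin{equation}\label{e:rival-down}
\PP\big(A\cap\{\text{some rival lies in }[Z+w,Z+5w]\}\big)\ge c_\eta\,\delta\,(\PP(A)-\eta).
\end{equation}
\end{proposition}

\begin{proof}
Up to a null set, $A=\{(\cL_{\le t},Z)\in\Sigma\}$ for a Borel set $\Sigma$. Let $A(z)$ denote this event with $z$ in place of $Z$. Put $O=O_{t,5w}$, and note that $|\xi_y|\le5O$ whenever $Z\in[y-3w,y+w]$.

For \eqref{e:rival-up}, we place the bump $\beta_y$ under the maximizer. Let $z_y$ be the leftmost maximizer of $H^y$ on $[y,y+w]$. The bump is constant and maximal on this interval. So the set of $x$ for which $z_y$ maximizes $H^y+x\beta_y$ over $\R$ has the form $[x_y,\infty)$, with $x_y\in(-\infty,\infty]$. Both $z_y$ and $x_y$ are $\cK_y$-measurable. By uniqueness of $Z$, almost surely
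\[
A\cap\{Z\in[y,y+w]\}=A(z_y)\cap\{\xi_y\ge x_y\}.
\]
On this event, a point $z$ with $|z-Z|\ge2w$ has $\beta_y(z)=0$, and hence $H_t(Z)-H_t(z)\ge(\xi_y-x_y)\sqrt w$. It can be a rival only if $\xi_y\le x_y+\delta$. Apply \eqref{e:up} conditionally on $\cK_y$ and sum over $y\in w\Z$. The probability in \eqref{e:rival-up} is at most
\[
\delta\sum_y\EE\big[(1+|\xi_y|)\one_A\one(Z\in[y,y+w])\big]\le2\delta\,\EE[(1+5O)\one_A].
\]
Cauchy--Schwarz and Lemma \ref{l:osc} give \eqref{e:rival-up}.

For \eqref{e:rival-down}, we place the bump to the right of the maximizer. Now let $z_y$ be the leftmost maximizer of $H^y$ outside $(y-w,y+2w)$, and set
\[
x_y=\inf\Big\{x:\max_{[y-w,y+2w]}(H^y+x\beta_y)\ge H^y(z_y)\Big\},\qquad V_y=[y-3w,y-2w).
\]
Again $z_y,x_y$ are $\cK_y$-measurable, and almost surely
\[
A\cap\{Z\in V_y\}=A(z_y)\cap\{z_y\in V_y\}\cap\{\xi_y<x_y\}.
\]
On this event,
\[
x_y\le\xi_y+\frac{H_t(Z)-H_t(y)}{\sqrt w}\le8O.
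\]
If in addition $\xi_y\ge x_y-\delta$, then, as $\beta_y\le\sqrt w$, there is a rival in $[y-w,y+2w]\subset[Z+w,Z+5w]$. Use Lemma \ref{l:osc} to choose $M$ with $\PP(8O>M)\le\eta$. Applying \eqref{e:down} conditionally on $\cK_y$, we bound the probability in \eqref{e:rival-down} from below by
\[
c_M\delta\sum_y\PP(A,\ Z\in V_y,\ x_y\le M)\ge c_M\delta\,(\PP(A)-\eta).\qedhere
\]
\end{proof}

\section{The probability of a cheap detour}\label{s:detours}

We prove the two halves of Theorem \ref{t:detour} in turn, and then iterate the lower bound along the geodesic.

\subsection{Cheap detours are rare}

The first lemma is a version of \cite[Proposition 5.4]{ASV} in which the event is determined by the past.

\begin{lemma}\label{l:thin}
Let $[a,b]\subset[\kappa,1-\kappa]$, $n\ge1$, $\sigma^3=(b-a)/n$ and $t_i=a+i\sigma^3$. Let $T$ be the event that some path $\pi$ on $[a,b]$, disjoint from $\gamma$, satisfies
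\[
\max_{0\le i\le n}|\pi(t_i)-\gamma(t_i)|\le\eps_0\sigma^2,\qquad
|\pi|\ge f_b(\pi(b))-f_a(\pi(a))-m_0\sigma n/2.
\]
Then $T\in\cF_b$ and $\PP(T)\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
The event depends only on $\cL_{\le b}$ and $\gamma_{[a,b]}$, so it lies in $\cF_b$. Take $\cL'$ from Theorem \ref{t:FKG}. Conditionally on $\gamma$, apply Lemma \ref{l:LD} to $\cL'$ with $x_i=\gamma(t_i)$. Outside an event of probability $Ce^{-cn}$, every path disjoint from $\gamma$ that satisfies the first condition has $|\pi|\le-m_0\sigma n$.

Put $\chi=\eps_0\sigma^2$. Since $f_b(\gamma(b))-f_a(\gamma(a))=|\gamma_{[a,b]}|$, the second condition then forces
\[
|\gamma_{[a,b]}|-\sigma(O_{a,\chi}+O_{b,\chi})\le-m_0\sigma n/2.
\]
We have $\sigma n=(b-a)^{1/3}n^{2/3}$. By Theorem \ref{t:DSV}(i) and Lemma \ref{l:osc}, this has probability at most $Ce^{-cn}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:detour}]
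Write $I=[s,s+\ell]$. For $j\ge2$ let $s_j=s+\ell(1/2-2^{-j})$. The blocks $[s_j,s_{j+1}]$ lie in the interior of $I$ and accumulate at its midpoint. Divide block $j$ into $n_j=2^{j-1}$ steps of duration $\sigma_j^3=4^{-j}\ell$. Then $\sigma_jn_j=2^{j/3-1}\ell^{1/3}$, so there is an absolute constant $j_0\ge2$ with $m_0\sigma_jn_j/2\ge\ell^{1/3}$ for $j\ge j_0$. For these $j$, let $T_j$ be the event of Lemma \ref{l:thin} for block $j$. Let $T_{j_0-1}$ be the whole space.

Suppose that a detour spans $I$ and costs at most $\delta\ell^{1/3}$. Extend it along $\gamma$ to a path $\pi$ on $[0,1]$, which has the same deficit. For all $t$ and $a<b$ in $I$, \eqref{e:super} and the definition of length give
\[
H_t(\pi(t))\ge H_t(\gamma(t))-\delta\ell^{1/3},\qquad
|\pi_{[a,b]}|\ge f_b(\pi(b))-f_a(\pi(a))-\ell^{1/3}.
\]
Since $\pi\ne\gamma$ at the midpoint of $I$, there is a first $j\ge j_0$ such that $|\pi(t)-\gamma(t)|>\eps_0\sigma_j^2$ at some grid time $t$ of block $j$. By minimality, the event $T_{j-1}\in\cF_t$ occurs. Also, $\pi(t)$ is a rival for $w=\eps_0\sigma_j^2/2$, with $C2^{2j/3}\delta$ in the role of $\delta$. Block $j$ has at most $2^j$ grid times. By \eqref{e:rival-up} and Lemma \ref{l:thin}, the total probability is at most
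\[
C\delta\sum_{j\ge j_0}2^{5j/3}\,\PP(T_{j-1})^{1/2}\le C\delta.\qedhere
\]
\end{proof}

Taking $C\ge1$, the upper bound holds for all $\delta>0$.

\subsection{Cheap detours are not too rare}

Every rival produces a detour. The next lemma will show that a distant rival produces a long one.

\begin{lemma}\label{l:duration}
For each $\eta>0$ there are $L\ge1$ and $\ell_0>0$ with the following property. Let $t\in[\kappa,1-\kappa]$, $\ell\le\ell_0$ and $w=L\ell^{2/3}$. Let $B\in\cF_t$ be the event that
\[
f_t(z)=|\gamma_{[0,t-\ell]}|+\cL(\gamma(t-\ell),t-\ell;z,t)\quad\text{for some }z\in[\gamma(t)+w,\gamma(t)+5w].
\]
Then $w\le1/5$ and $\PP(B)\le\eta$.
\end{lemma}

\begin{proof}
Let $X=X_{t,\ell}$ be as in Theorem \ref{t:DSV}(ii), and write
\begin{gather*}
\gamma(t-\ell)=X+\ell^{2/3}x_0,\qquad\gamma(t)=X+\ell^{2/3}x_1,\\
\cS(x,y)=\ell^{-1/3}\cL(X+\ell^{2/3}x,t-\ell;X+\ell^{2/3}y,t).
\end{gather*}
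The point $X$ is independent of the landscape in $[t-\ell,t]$, so $\cS$ has the law of $\cL(\cdot,0;\cdot,1)$. By Theorems \ref{t:shape} and \ref{t:DSV}(ii) and Lemma \ref{l:osc}, we can choose $u$, not depending on $L$, so that the following holds once $\ell$ is small enough in terms of $L$. With probability at least $1-\eta$, we have $|x_0|,|x_1|,O_{t,5w}\le u$, and
\[
|\cS(x,y)+(x-y)^2|\le u\log^2(3+|x|+|y|)\quad\text{for all }x,y.
\]
If $B$ also occurs, with $z=\gamma(t)+\ell^{2/3}v$ and $v\in[L,5L]$, then for $L\ge2u$,
\begin{align*}
-u\sqrt{5L}\le\frac{f_t(z)-f_t(\gamma(t))}{\ell^{1/3}}&=\cS(x_0,x_1+v)-\cS(x_0,x_1)\\
&\le-(L-2u)^2+4u^2+2u\log^2(3+2u+5L).
\end{align*}
This is impossible when $L$ is large in terms of $u$.
\end{proof}

Let $S_K(t,\ell,\delta)$ be the event that there is a detour from $\gamma$ of cost at most $\delta\ell^{1/3}$, on an interval $[a,b]$ with
\[
[t-\ell,t]\subset[a,b]\subset[t-K\ell,t+K\ell],
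\]
whose restriction to $[t-\ell,t]$ is a geodesic. This event belongs to $\cF_{t+K\ell}$.

\begin{proposition}\label{p:trial}
For each $\eta>0$ there are $K\ge1$ and $c_*,\ell_0>0$, depending only on $\eta$ and $\kappa$, such that for all $t\in[\kappa,1-\kappa]$, $\ell\le\ell_0$, $0<\delta\le1$ and $A\in\cF_t$,
\[
\PP(A\cap S_K(t,\ell,\delta))\ge c_*\delta\,(\PP(A)-3\eta).
\]
\end{proposition}

Taking $\eta=1/6$ and $\PP(A)=1$ gives the lower bound in Theorem \ref{t:detour}.

\begin{proof}
Take $L,w,B$ from Lemma \ref{l:duration}. Apply \eqref{e:rival-down} to $A\setminus B$, with $\delta/\sqrt L$ in place of $\delta$, and set $c_*=c_\eta/\sqrt L$. With probability at least $c_*\delta(\PP(A)-2\eta)$, the event $A\setminus B$ occurs and some $z\in[\gamma(t)+w,\gamma(t)+5w]$ has $H_t(z)\ge H_t(\gamma(t))-\delta\ell^{1/3}$.

On this event, join $(0,0)$ to $(z,t)$ and $(z,t)$ to $(0,1)$ by geodesics. Let $(a,b)\ni t$ be the maximal interval on which the resulting path differs from $\gamma$. Its restriction to $[a,b]$ is a detour of cost at most $\delta\ell^{1/3}$. If $a\ge t-\ell$, then some geodesic from $(0,0)$ to $(z,t)$ follows $\gamma$ until time $t-\ell$, so $B$ occurs. Hence $a<t-\ell$.

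It follows that $S_K(t,\ell,\delta)$ occurs unless the detour spans $[t-K\ell,t]$ or $[t,t+K\ell]$. If $K\ell\le\kappa/2$, the upper bound in Theorem \ref{t:detour}, applied with $\kappa/2$, shows that this has probability at most $2C\delta K^{-1/3}$. Choose $K$ with $2CK^{-1/3}\le c_*\eta$, and then decrease $\ell_0$.
\end{proof}

\subsection{Cheap detours occur near almost every time}

Fix a gauge $\phi$. An interval $W=[t,t+3R]$ in the time interval of a geodesic is an {\bf $\eps$-window} if the geodesic has a detour $\pi^W$ on some $[a,b]\subset[t+R,t+2R]$, and there is a closed interval $J^W\subset(a,b)$, such that
\begin{equation}\label{e:window}
\Delta(\pi^W)\le\eps|W|,\qquad |W|\le\eps\,\phi(|J^W|),
\end{equation}
and $\pi^W$ is a geodesic on a neighborhood of $J^W$.

\begin{proposition}\label{p:windows}
Suppose that $\phi(r)\le r^{2/3}$ and $\cI(\phi)=\infty$. Almost surely, for every rational geodesic and every $\eps>0$, Lebesgue-almost every time in its time interval is the left endpoint of arbitrarily short $\eps$-windows.
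\end{proposition}

\begin{proof}
The symmetries of $\cL$ take any fixed geodesic to $\gamma$, and change $\eps$ only by a constant factor. By countability and Fubini's theorem, it suffices to prove the claim for $\gamma$, a fixed $\eps\le1$ and a fixed $t\in(0,1)$. Choose $\kappa<\min(t,1-t)$.

For large $k$, let $R_k=2^{-k}$, let $\ell_k$ be the least solution of $\eps\phi(\ell_k)=9R_k$, and put $\delta_k=\eps R_k\ell_k^{-1/3}$. Then $\ell_k\downarrow0$. Since $R_k\le\ell_k^{2/3}$, we have $\delta_k\to0$. Divergence of $\cI(\phi)$ forces the monotone function $\phi(r)/r$ to tend to infinity as $r\to0$, so $\ell_k/R_k\to0$. Finally, $\phi\le18R_k/\eps$ on $[\ell_k,\ell_{k-1}]$, so this interval contributes at most $(18R_k/\eps)^2\ell_k^{-4/3}$ to $\cI(\phi)$. Therefore
\begin{equation}\label{e:diverge}
\sum_k\frac{R_k}{\ell_k}\,\delta_k=\eps\sum_kR_k^2\ell_k^{-4/3}=\infty.
\end{equation}

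Fix $k_0$, and let $N$ be the event that none of the intervals $W_k=[t,t+3R_k]$, $k\ge k_0$, is an $\eps$-window. We must show that $\PP(N)=0$. Given $\eta>0$, take $K,c_*,\ell_0$ from Proposition \ref{p:trial}. Let $k_1\ge k_0$ be large, and let $k_2>k_1$. For each $k_1\le k\le k_2$, place $\lfloor R_k/(2K\ell_k)\rfloor$ intervals $[s-K\ell_k,s+K\ell_k]$ with disjoint interiors in $[t+R_k,t+2R_k]$. Attach to each the event $S_K(s,\ell_k,\delta_k)$. If this event occurs, then $W_k$ is an $\eps$-window. Indeed, we may take $J^{W_k}$ to be the middle third of $[s-\ell_k,s]$, since $\eps\phi(\ell_k/3)\ge\eps\phi(\ell_k)/3=|W_k|$.

List these finitely many events as $S_1,S_2,\dots$ in increasing order of their times $s_1<s_2<\cdots$. The event $A_j=\bigcap_{i<j}S_i^c$ belongs to $\cF_{s_j}$ and contains $N$. The events $A_j\cap S_j$ are disjoint, so Proposition \ref{p:trial} gives
\[
1\ge\sum_j\PP(A_j\cap S_j)\ge c_*(\PP(N)-3\eta)\sum_{k=k_1}^{k_2}\Big\lfloor\frac{R_k}{2K\ell_k}\Big\rfloor\delta_k.
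\]
Let $k_2\to\infty$. By \eqref{e:diverge}, $\PP(N)\le3\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

\subsection{Moving the endpoints to a mesh}

Theorem \ref{t:detour} concerns a geodesic with fixed endpoints. The following argument, taken from the proof of \cite[Proposition 8.2]{ASV}, makes it applicable to all roads in a box. For positive integers $M,N$, let $\Lambda=N^{-1}\Z\cap[-M,M]$. A {\bf mesh geodesic} is a geodesic from $\Lambda\times\{0\}$ to $\Lambda\times\{5\}$.

\begin{lemma}\label{l:anchor}
There is an event of probability at least $1-Ce^{-cM^3}-CM^4N^{-1/3}$, determined by the landscape in the time interval $[0,5]$, on which the following holds. For each road $\pi:[0,5]\to[-M,M]$ there is a path $\pi^*$ with the endpoints of a mesh geodesic, such that $\pi^*=\pi$ on $[1,4]$ and $\Delta(\pi^*)\le\Delta(\pi)$.
\end{lemma}

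\begin{proof}
We first require that mesh geodesics are unique and lie in $[-2M,2M]$ at times $1$ and $4$. By ordering, it is enough to locate the two extreme ones, so this fails with probability at most $Ce^{-cM^3}$. We next require that no cell of the mesh at time $0$ is joined to $[-2M,2M]\times\{1\}$ by three disjoint geodesics, and likewise for times $5$ and $4$. By Theorem \ref{t:triple}, this fails with probability at most $CMN\cdot N^{-4/3}M^3$.

Replace $\pi$ by geodesics on $[0,1]$ and $[4,5]$. The new path $\hat\pi$ has $\Delta(\hat\pi)\le\Delta(\pi)$. Let $[x^-,x^+]\ni\pi(0)$ and $[y^-,y^+]\ni\pi(5)$ be cells of the mesh. For signs $i,j$, let $\gamma^{ij}$ be the geodesic from $(x^i,0)$ to $(y^j,5)$.

During $[0,1]$, the path $\hat\pi$ meets $\gamma^{--}$ or $\gamma^{++}$. Otherwise it would stay strictly between them, giving three disjoint geodesics. If it meets $\gamma^{--}$, then it also meets $\gamma^{-+}$ during $[0,1]$, because $\hat\pi(0)\ge\gamma^{-+}(0)$ and $\gamma^{--}\le\gamma^{-+}$. The other case is symmetric. So there is a sign $i$ such that $\hat\pi$ meets both $\gamma^{i-}$ and $\gamma^{i+}$ during $[0,1]$. In the same way, there is a sign $j$ such that it meets both $\gamma^{-j}$ and $\gamma^{+j}$ during $[4,5]$.

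Thus $\hat\pi$ meets $\gamma^{ij}$ at times $a\le1$ and $b\ge4$. Let $\pi^*$ follow $\hat\pi$ on $[a,b]$ and $\gamma^{ij}$ elsewhere. Then $\Delta(\pi^*)=\Delta(\hat\pi_{[a,b]})\le\Delta(\pi)$.
\end{proof}

\subsection{The upper bound}

Let $\cI(\phi)<\infty$. We begin by replacing $\phi$ with a larger and more regular gauge. The sequence $a_k=2^{2k/3}\phi(2^{-k})$, $k\ge0$, is square summable. Choose a positive square summable sequence $b_k$ with $b_k/a_k\to\infty$, and put $\tilde a_k=\sum_j2^{-|k-j|/12}b_j$. By Young's inequality, $\tilde a_k$ is square summable. Also $\tilde a_k\ge b_k$, and consecutive terms differ by a factor of at most $2^{1/12}$. Set $\tilde\phi(2^{-k})=2^{-2k/3}\tilde a_k$, interpolate $\log\tilde\phi$ linearly in $\log r$, and let $\tilde\phi(r)=\tilde a_0r^{2/3}$ for $r\ge1$.

Since $\phi(r)/\tilde\phi(r)\to0$ as $r\to0$, a set of finite $\cH^{\tilde\phi}$ measure is $\cH^\phi$-null. Renaming $\tilde\phi$ as $\phi$, it is enough to prove that $\cH^\phi(E_\pi)<\infty$ for all roads, under the assumptions
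\begin{equation}\label{e:regular}
\sum_{k\ge0}2^{4k/3}\phi(2^{-k})^2<\infty,\qquad
\lambda^{7/12}\le\frac{\phi(\lambda r)}{\phi(r)}\le\lambda^{3/4}\quad(\lambda\ge1).
\end{equation}
These imply $cr^{3/4}\le\phi(r)\le Cr^{2/3}$ for $r\le1$.

For $r=2^{-k}$ and $i,m\in\Z$, let $I_i=[ir,(i+1)r]$. Write $jI$ for the interval concentric with $I$ and $j$ times as long. Consider the box
\[
B_{i,m}=\big[(m-k)r^{2/3},(m+k)r^{2/3}\big]\times5I_i.
\]
Scaling and translation identify it with the box of Lemma \ref{l:anchor}, where we take $M=k$ and $N=\lceil r^{-1/20}\rceil$. This defines its mesh geodesics. A dyadic interval $D\subset3I_i$ with $|D|\le r$ is {\bf cheap} for a mesh geodesic if some detour from that geodesic spans $D$ and costs at most $12\phi(|D|)$. The box is {\bf good} if the event of Lemma \ref{l:anchor} holds and every mesh geodesic satisfies
\begin{equation}\label{e:good}
\sum_{D\text{ cheap}}\phi(|D|)\le r^{5/6}.
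\end{equation}
Otherwise it is bad. Fix $n=2^{24}$.

\begin{lemma}\label{l:blocks}
Almost surely, for every $b\ge1$ and all sufficiently large $k$, the following holds for all $|i|\le b/r$ and $|m|\le br^{-2/3}$. Fewer than $1000$ of the boxes $B_{i,m},\dots,B_{i+n-1,m}$ are bad.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t:detour} with $\kappa=1/5$, after a shear and a scaling. For one mesh geodesic, the sum in \eqref{e:good} has expectation at most
\[
\sum_{\text{dyadic }\ell\le r}\frac{3r}\ell\cdot\phi(\ell)\cdot\frac{C\phi(\ell)}{\ell^{1/3}}\le Cr,
\]
by \eqref{e:regular}. Markov's inequality and a union bound over the mesh geodesics show that, for large $k$,
\[
\PP(B_{i,m}\text{ is bad})\le Ce^{-ck^3}+Ck^4r^{1/60}+Ck^2r^{-1/10}r^{1/6}\le r^{1/100}.
\]
Among any $1000$ time indices, some $200$ are congruent modulo $5$. The corresponding boxes depend on time intervals with disjoint interiors. So a given block contains $1000$ bad boxes with probability at most $\binom n{200}r^2$. There are at most $Cb^2r^{-5/3}$ blocks, and Borel--Cantelli finishes the proof.
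\end{proof}

\begin{proof}[Proof of Theorem \ref{t:test}(a)]
Work on the probability-one events of Lemmas \ref{l:chord} and \ref{l:blocks}. Let $\pi$ be any road, and choose $b$ so that its graph lies in $[-b+1,b-1]^2$.

\emph{Expensive times.} Let $Y$ be the set of interior times $t$ such that $\Delta(\pi_{[t-h,t+h]})>\phi(h)$ for arbitrarily small $h$. By the $5r$-covering lemma, there are disjoint such intervals, with half-lengths $h_j$ as small as we like, whose fivefold enlargements cover $Y$. By \eqref{e:super}, $\sum_j\phi(10h_j)\le10\Delta(\pi)$. Hence $\cH^\phi(Y)<\infty$.

For $r_0>0$, let $F$ be the set of $t\in E_\pi$ such that $\pi$ is defined on $[t-r_0,t+r_0]$ and
\begin{equation}\label{e:tame}
\Delta(\pi_{[t-h,t+h]})\le\phi(h)\qquad\text{for all }h\le r_0.
\end{equation}
As $r_0\downarrow0$, these sets exhaust the interior times in $E_\pi\setminus Y$. So it suffices to prove that $\cH^\phi(F)=0$ for each small $r_0$.

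\emph{Location of the road.} In this step, $C'$ may depend on the landscape, $\pi$ and $r_0$. For $t\in F$, let $v_h$ be the slope of the chord of $\pi$ over $[t-h,t+h]$. By \eqref{e:tame} and Lemma \ref{l:chord}, the road is within $C'h^{2/3}\log^{2/3}(1/h)$ of this chord. It follows that $|v_h-v_{2h}|\le C'h^{-1/3}\log^{2/3}(1/h)$ when $2h\le r_0$. Summing over the scales $h,2h,4h,\dots$ up to $r_0$ gives a bound of the same form for $|v_h|$. Thus
\begin{equation}\label{e:location}
\sup_{|s-t|\le h}|\pi(s)-\pi(t)|\le C'h^{2/3}\log^{2/3}(1/h),\qquad t\in F,\ h\le r_0.
\end{equation}

\emph{The cover in a good box.} Let $3r\le r_0$, and suppose that the graph of $\pi$ over $5I_i$ lies in a good box $B_{i,m}$. Take $\pi^*$ from Lemma \ref{l:anchor}, and let $\gamma^*$ be the mesh geodesic with the same endpoints. If $t\in F\cap I_i$, then $\pi^*(t)=\pi(t)\ne\gamma^*(t)$, because $t\in E_\pi$. So $\pi^*$ makes a detour from $\gamma^*$ on an interval $J\ni t$.

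Put $h=\min(|J|,r)$. If $|J|\le r$, then $J\subset3I_i$, and the detour is $\pi_J$. If $|J|>r$, its cost is at most $\Delta(\pi^*)\le\Delta(\pi_{5I_i})$. In both cases \eqref{e:tame} bounds the cost by $\phi(3h)$. Choose a subinterval of $J$ of length $h$ containing $t$. It lies in $3I_i$, and it contains a dyadic interval $D$ with $|D|\ge h/4$. Then $D$ is cheap for $\gamma^*$, and $t\in7D$. By \eqref{e:good}, the set $F\cap I_i$ has a cover by dyadic intervals $D'$ of length at most $r$ with $\sum\phi(|D'|)\le7r^{5/6}$.

\emph{The density argument.} Let $Q$ be a dyadic interval of length $nr$ that meets $F$. It is the union of $n$ intervals $I_i$. When $r$ is small, \eqref{e:location} provides a single $m$ such that, for all these $i$, the graph of $\pi$ over $5I_i$ lies in $B_{i,m}$. Use the preceding cover when the box is good, and the interval $I_i$ itself when it is bad. By Lemma \ref{l:blocks}, we obtain a cover of $F\cap Q$ by dyadic intervals $D'$ of length at most $|Q|/n$, with
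\[
\sum\phi(|D'|)\le1000\,\phi(r)+7nr^{5/6}\le\tfrac12\phi(|Q|).
\]
The last inequality holds for small $r$, since $\phi(nr)\ge2^{14}\phi(r)$ and $\phi(r)\ge cr^{3/4}$.

The required smallness of $r$ does not depend on $Q$. We may therefore apply the same step to each interval of the cover, and repeat. After $j$ rounds, $F\cap Q$ has a cover with $\sum\phi(|D'|)\le2^{-j}\phi(|Q|)$. Hence $\cH^\phi(F)=0$.
\end{proof}

\subsection{Intersections with a fixed path}

\begin{proof}[Proof of Corollary \ref{c:fixed}]
We argue as in \cite{ASV}. Lemmas 8.8 and 8.9 there show that if $f$ is deterministic and H\"older of every exponent below $\alpha\le2/3$, then almost surely $\dim_H\{t:(f(t),t)\in\cG\}\le1-\alpha$. Take $\alpha=1/3$. A time at which $\pi$ meets $f$ belongs to this set or to $E_\pi$, and both have dimension at most $2/3$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t:test}(b)]
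We may replace $\phi$ by the gauge $\min(\phi(r),r^{2/3})$. Its integral still diverges. Indeed, either it equals $\phi$ near zero, or $\phi(r)>r^{2/3}$ for arbitrarily small $r$, and then each such interval $[r,2r]$ contributes at least $2^{-7/3}$. Work on the probability-one events of Theorem \ref{t:rational}, Lemma \ref{l:chord} and Proposition \ref{p:windows}. List the rational geodesics as $\zeta_1,\zeta_2,\dots$.

\emph{The construction.} We build roads $\pi_j$, finite families $\cJ_j$ of disjoint closed intervals, and masses $\mu(J)$ for $J\in\cJ_j$. On each $J\in\cJ_j$, the road $\pi_j$ will agree with a rational geodesic $\gamma^J$. For $j\ge1$, its graph over $\bigcup\cJ_j$ will be at a positive distance $d_j$ from the graph of $\zeta_j$.

Let $\pi_0$ be the given geodesic, and put $\eps_0'=\eps$ and $d_0=\infty$. Let $\cJ_0$ consist of one nondegenerate closed interval, of length at most $1$ and mass $1$, in the interior of the time interval of $\pi_0$. At step $j\ge1$, choose $\eps_j'>0$ so that
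\begin{equation}\label{e:eps}
\eps_j'\le\eps_{j-1}'/2,\qquad2\eps_j'<d_{j-1},\qquad
2\eps_j'\,\mu(J)/|J|\le2^{-j}\quad\text{for all }J\in\cJ_{j-1}.
\end{equation}
Fix $J\in\cJ_{j-1}$. Call an $\eps_j'$-window $W$ for $\gamma^J$ {\bf usable} if $W\subset J$, the detour $\pi^W$ stays within $\eps_j'$ of $\gamma^J$, and its graph over $J^W$ avoids the graph of $\zeta_j$.

For all but finitely many $t\in J$, every sufficiently short $\eps_j'$-window with left endpoint $t$ is usable. To see this, note that by Lemma \ref{l:chord} the graph of $\pi^W$ shrinks to the point $(\gamma^J(t),t)$ as $|W|\to0$. The geodesics $\gamma^J$ and $\zeta_j$ meet in a closed interval of times $P$, possibly empty. If $t\notin P$, then short detours stay away from $\zeta_j$. If $t$ is interior to $P$, then short windows lie in $P$, and $\pi^W\ne\gamma^J=\zeta_j$ on $J^W$. Only the endpoints of $J$ and $P$ are excluded.

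By Proposition \ref{p:windows} and the Vitali covering theorem, there are finitely many disjoint usable windows $W\subset J$ of total length at least $|J|/2$. Their intervals $J^W$ are the children of $J$. Divide the mass of $J$ among its children in proportion to $|W|$. By \eqref{e:window} and \eqref{e:eps},
\begin{equation}\label{e:mass}
\mu(J^W)\le\frac{2\mu(J)}{|J|}\,|W|\le2^{-j}\phi(|J^W|).
\end{equation}
Let $\cJ_j$ be the family of all children, and obtain $\pi_j$ from $\pi_{j-1}$ by taking all the chosen detours. Theorem \ref{t:rational} supplies a rational geodesic for each child, and $d_j>0$ by compactness. This completes step $j$.

\emph{The limiting road.} We have $\|\pi_j-\pi_{j-1}\|_\infty\le\eps_j'$. The windows chosen at step $j$ have total length at most $1$, so \eqref{e:window} gives $|\pi_j|\ge|\pi_{j-1}|-\eps_j'$. Hence $\pi_j$ converges uniformly to a path $\pi$ within $\eps$ of $\pi_0$. By upper semicontinuity, $|\pi|\ge|\pi_0|-\eps$, so $\pi$ is a road.

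Let $\cC=\bigcap_j\bigcup\cJ_j$. Since $\|\pi-\pi_j\|_\infty\le2\eps_{j+1}'<d_j$, the graph of $\pi$ over $\cC$ avoids every $\zeta_j$. By Theorem \ref{t:rational}, $\cC\subset E_\pi$.

\emph{The measure of $\cC$.} The masses define a probability measure $\mu$ on $\cC$, which has no atoms by \eqref{e:mass}. Fix $j_1\ge1$. Let $U$ be a nondegenerate closed interval with endpoints in $\cC$, shorter than every gap between intervals of $\cJ_{j_1}$. There is a last level $j\ge j_1$ at which $U$ lies in a single interval $J\in\cJ_j$, and then $U$ meets at least two children of $J$. If $U$ meets the child $J^W$, then it meets the middle third of $W$ and is not contained in $W$. So $|U\cap W|\ge|W|/3$. Using both inequalities in \eqref{e:mass} and the monotonicity of $\phi(r)/r$, we get
\[
\mu(U)\le\frac{6\mu(J)}{|J|}\,|U|\le6\cdot2^{-j}\,\frac{\phi(|J|)}{|J|}\,|U|\le6\cdot2^{-j_1}\phi(|U|).
\]
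Every subset of $\cC$ of small positive diameter lies in such an interval $U$ with the same diameter. Summing over a fine cover of $\cC$ gives $\cH^\phi(\cC)\ge2^{j_1}/6$. Since $j_1$ is arbitrary, $\cH^\phi(E_\pi)=\infty$.
\end{proof}

\begin{thebibliography}{CHHM23}

\bibitem[ASV26]{ASV}
P.~Agarwal, S.~Sarkar and B.~Vir\'ag.
The roads taken in the directed landscape.
arXiv:2611.18360, 2026.

\bibitem[BV06]{BV}
V.~Beresnevich and S.~Velani.
A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures.
\emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem[Bha24]{BhDual}
M.~Bhatia.
Duality in the directed landscape and its applications to fractal geometry.
\emph{Int. Math. Res. Not.} 2024, no.~12, 9633--9662.

\bibitem[Bha26]{BhDyn}
M.~Bhatia.
A non-trivial dynamics on the directed landscape.
arXiv:2609.35124, 2026.

\bibitem[CH14]{CH}
I.~Corwin and A.~Hammond.
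Brownian Gibbs property for Airy line ensembles.
\emph{Invent. Math.} 195 (2014), 441--508.

\bibitem[CHHM21]{CHHM}
I.~Corwin, A.~Hammond, M.~Hegde and K.~Matetski.
Exceptional times when the KPZ fixed point violates Johansson's conjecture on maximizer uniqueness.
arXiv:2101.04205, 2021.

\bibitem[Dau24]{DW}
D.~Dauvergne.
Wiener densities for the Airy line ensemble.
\emph{Proc. Lond. Math. Soc.} 129 (2024), e12638.

\bibitem[Dau25]{D27}
D.~Dauvergne.
The 27 geodesic networks in the directed landscape.
\emph{Invent. Math.} 242 (2025), 123--220.

\bibitem[DOV22]{DOV}
D.~Dauvergne, J.~Ortmann and B.~Vir\'ag.
The directed landscape.
\emph{Acta Math.} 229 (2022), 201--285.

\bibitem[DSV22]{DSV}
D.~Dauvergne, S.~Sarkar and B.~Vir\'ag.
Three-halves variation of geodesics in the directed landscape.
\emph{Ann. Probab.} 50 (2022), 1947--1985.

\bibitem[GH23]{GH}
S.~Ganguly and A.~Hammond.
The geometry of near ground states in Gaussian polymer models.
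\emph{Electron. J. Probab.} 28 (2023), 1--80.

\bibitem[Ham22]{Ham}
A.~Hammond.
Brownian regularity for the Airy line ensemble, and multi-polymer watermelons in Brownian last passage percolation.
\emph{Mem. Amer. Math. Soc.} 277 (2022), no.~1363.

\end{thebibliography}

\end{document}
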